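\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,parskip,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\B}{\mathbf{B}}
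\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Transverse Tangles as Lax Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus of lax fractions of Manuell and Sousa adjoins right adjoints with invertible units and makes chosen squares Beck--Chevalley. We drop the condition on the units and compute the resulting localisation of any $(\infty,2)$-category at a central element. The answer is a tangle hypothesis for contact geometry: the free monoidal $\infty$-category on a central object with a right dual is the $\infty$-category of transverse tangles in the standard contact $\R^3$. In particular, the whole homotopy type of the space of transverse links is obtained from the braid groups by adjoining one adjoint and inverting one mate.
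\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gabriel and Zisman \cite{GZ} described the morphisms of a localised category as fractions, and Pronk \cite{Pronk} did the same for bicategories. In the lax fractions of Sousa \cite{Sousa} and of Manuell and Sousa \cite{MS}, the denominators acquire right adjoints instead of inverses, and chosen squares become Beck--Chevalley. Their axioms also force the units of the new adjunctions to be invertible. In this paper we lift that restriction and compute the resulting localisation, with all its higher homotopy, in the basic case of a central denominator.

Localising a ring at a central element is base change along $\mathbb{Z}[t]\to\mathbb{Z}[t^{\pm1}]$. A central element of an $(\infty,2)$-category $\cX$ is a natural transformation $c\colon\id_\cX\Rightarrow\id_\cX$. For a monoidal category this is an object of the Drinfeld centre. The role of $\mathbb{Z}[t]$ is played by the braid category $\Br$, with its generating object $E$ and its crossing $\sigma\colon E\otimes E\to E\otimes E$. We show that the role of $\mathbb{Z}[t^{\pm1}]$ is played by an object from contact geometry.

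An oriented curve in $\R^3$ is \emph{transverse} if the contact form $dz-y\,dx$ is positive on its tangent vectors. There is a monoidal $\infty$-category $\cT$ whose objects are the words in two letters $E$ and $F$, for the two orientations of a strand, and whose hom-spaces are the spaces of transverse tangles. We draw a tangle by projecting to the $(x,z)$-plane, with the strand of larger $y$ on top. Morphisms run from left to right and words are read upwards.
\[
\begin{tikzpicture}[>=stealth,thick]
\draw[->] (1,0) .. controls (0,0) and (0,1) .. (1,1);
\node at (.6,-.45) {$\eta$};
\begin{scope}[xshift=2.4cm]
\draw[->] (0,0) .. controls (1,0) and (1,1) .. (0,1);
\node at (.4,-.45) {$\varepsilon$};
\end{scope}
\begin{scope}[xshift=4.8cm]
\draw[->] (0,1)--(1,0); \fill[white] (.5,.5) circle (.14); \draw[->] (0,0)--(1,1);
\node at (.5,-.45) {$\sigma$};
\end{scope}
\begin{scope}[xshift=7.2cm]
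\draw[->] (0,1)--(1,0); \fill[white] (.5,.5) circle (.14); \draw[->] (1,1)--(0,0);
\node at (.5,-.45) {$(\sigma_*)^{-1}$};
\end{scope}
\begin{scope}[xshift=9.9cm]
\draw[->] (1,1)--(0,0); \fill[white] (.5,.5) circle (.14); \draw[->] (0,1)--(1,0);
\node at (.5,-.45) {never transverse};
\end{scope}
\end{tikzpicture}
\]
The tangles $\eta$ and $\varepsilon$ make $F$ a right dual of $E$, and the mate
\[
\sigma_*=(F\otimes E\otimes\varepsilon)\circ(F\otimes\sigma\otimes F)\circ(\eta\otimes E\otimes F)\colon\ E\otimes F\longrightarrow F\otimes E
\]
is invertible. Our main result, Theorem~\ref{thm:main}, says that nothing more is needed.
\begin{quote}
\emph{The monoidal $\infty$-category $\cT$ is obtained from $\Br$ by freely adjoining a right dual of $E$ and an inverse of $\sigma_*$.}
\end{quote}
We deduce in Theorem~\ref{thm:central} that $\cT$ is free on a central object with a right dual. We also deduce that the lax localisation of an arbitrary $(\infty,2)$-category at a central element has hom-categories
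\[
\cX[c_*](a,b)\simeq\cX(a,b)\otimes_{\Br}\cT .
\]

The tangle hypothesis of Baez and Dolan \cite{BD,Lurie} concerns manifolds with a framing or another tangential structure, which is a purely homotopical datum. Transverse knots are more rigid than this. Their self-linking numbers satisfy Bennequin's inequality \cite{Bennequin}, and they are not classified by knot type and self-linking number \cite{BM,EtH}. Our theorem shows that all of this rigidity is present in the universal solution to a single Beck--Chevalley condition. Inverting the mate of $\sigma^{-1}$ as well gives framed tangles (Corollary~\ref{cor:framed}). Inverting the unit, as in \cite{MS}, gives $\Omega^2S^2$ (Corollary~\ref{cor:lari}).

The proof filters tangles by the number of strands over one point of the plane. A gluing theorem turns unions of local conditions into pushouts of $(\infty,2)$-categories. A convexity argument then shows that, at the points of greatest multiplicity, we may assume that the lowest strand runs from left to right. It follows that transverse tangles and braids are built by the same sequence of pushouts. The first sequence starts from the free adjunction and the second from the free arrow.

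Appendix~\ref{app:grids} contains the proofs of the two propositions of Subsection~\ref{sec:grids}. Appendix~\ref{app:planar} treats tangles without crossings.

The closest earlier work is the one-dimensional tangle hypothesis of Ayala and Francis \cite{AF}. It identifies framed tangles with the free rigid braided monoidal $\infty$-category on an object, and refines the theorems of Freyd and Yetter \cite{FY}, Reshetikhin and Turaev \cite{RT} and Shum \cite{Shum}. Ayala and Francis also describe the free monoidal $\infty$-category on an object with a right dual, which is the base of our induction. Our proof of the gluing theorem follows the stalkwise method of Grady and Pavlov \cite{GP}. The description of generic projections of transverse knots is classical, see \cite{Etnyre}. We know of no earlier universal property for transverse tangles, even for their isotopy classes.

Adjoining adjoints without Beck--Chevalley conditions was studied by Dawson, Par\'e and Pronk \cite{DPP}, and for higher categories by Riva and Rovelli \cite{RR} and Abell\'an \cite{Abellan}. Imposing the condition on pullback squares leads to spans \cite{Hermida,CLL}. A general formalism for such localisations of presentable $(\infty,2)$-categories is developed by Chu \cite{Chu}.

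For background on enriched $\infty$-categories and on modules we refer to \cite{GH} and \cite{HA}.

\section{Lax localisations}

We model the $\infty$-category $\Cat_2$ of $(\infty,2)$-categories by complete 2-fold Segal spaces. It is cocomplete and cartesian closed, with internal hom $\Fun$ and mapping spaces $\Map$. A monoidal $\infty$-category $\cC$ has a delooping $\B\cC$, in which $X\otimes Y$ is the composite $X\circ Y$. Monoidal functors are pointed functors between deloopings, and a right dual is a right adjoint in $\B\cC$.

A \textbf{\em square} with horizontal sides $r$ and $s$ is an invertible 2-cell $\delta\colon sf\Rightarrow gr$. It is \textbf{\em Beck--Chevalley} if $r$ and $s$ have right adjoints $r_*$ and $s_*$ and the mate
\[
\delta_*\colon fr_*\Rightarrow s_*sfr_*\Rightarrow s_*grr_*\Rightarrow s_*g
\]
is invertible. Such squares are closed under pasting.

Let $[1]\to\Adj$ select the left adjoint in the free adjunction of Schanuel and Street \cite{SS}. We use two standard facts.
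\begin{enumerate}[label=(A\arabic*)]
\item The map $\Map(\Adj,\cK)\to\Map([1],\cK)$ is an equivalence onto the components formed by the left adjoints \cite{RV}.
\item A 1-cell of $\Fun(\cZ,\cK)$ is a left adjoint if and only if its components are left adjoints and its naturality squares, with the components horizontal, are Beck--Chevalley. See \cite[Section~4]{Haugseng} and \cite[Section~2.1]{ElH}.
\end{enumerate}

\begin{definition}
Let $\Sigma$ consist of some 1-cells of $\cX$ and some squares whose horizontal sides are among them. A functor out of $\cX$ is \textbf{\em $\Sigma$-adjointable} if it sends these 1-cells to left adjoints and these squares to Beck--Chevalley squares. A functor $\cX\to\cY$ is a \textbf{\em lax localisation at $\Sigma$} if, for every $\cK$, the map $\Map(\cY,\cK)\to\Map(\cX,\cK)$ is an equivalence onto the components formed by the $\Sigma$-adjointable functors.
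\end{definition}

Thus a lax localisation is an epimorphism in $\Cat_2$, and (A1) gives the first example.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item If $\cX\to\cY$ is a lax localisation at $\Sigma$, then $\cZ\times\cX\to\cZ\times\cY$ is a lax localisation. It is taken at the copies of $\Sigma$ over the objects of $\cZ$, together with the interchange squares between the 1-cells of $\Sigma$ (horizontal) and the 1-cells of $\cZ$.
\item Consider a map from a span $\cX_1\leftarrow\cX_0\to\cX_2$ to a span $\cY_1\leftarrow\cY_0\to\cY_2$ in which each $\cX_i\to\cY_i$ is a lax localisation at some $\Sigma_i$. The induced functor between the pushouts is a lax localisation at the union of the images of $\Sigma_1$ and $\Sigma_2$. In particular, lax localisations are stable under cobase change.
\item A sequential colimit of lax localisations is a lax localisation at the union of the images of the given classes.
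\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the definition to the target $\Fun(\cZ,\cK)$. Left adjoints there are described by (A2), and the invertibility of a mate can be tested at the objects of $\cZ$.

For (2) and (3), mapping into $\cK$ gives a limit of inclusions of components. This is again an inclusion of components, and a point lies in its image precisely when each of its coordinates does. In (2), the condition at $\cX_0$ follows from the one at $\cX_1$.
\end{proof}

\section{The \texorpdfstring{$\infty$}{infinity}-category of transverse tangles}

We specify a space of geometric objects by its sheaf $Z$ of smooth families, parametrised by manifolds $U$. Its homotopy type $|Z|$ is the realisation of $[n]\mapsto Z(\{t\in\R^{n+1}:\sum t_i=1\})$. For links, this is the weak homotopy type of the usual $C^\infty$ topology.

We use the criterion of \cite[Proposition~2.18]{MW}. A map $Z\to Z'$ is an equivalence provided that every family in $Z'(U)$, with a given lift near a closed set $A\subseteq U$, can be deformed relative to a neighbourhood of $A$ so that the lift extends over $U$. All our deformations are relative in this sense. In particular, by partitions of unity, forgetting a convex choice that can be made locally on $U$ is an equivalence.

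\subsection{The hom-spaces}

In the $(x,z)$-plane we call the direction of increasing $x$ \emph{east} and that of increasing $z$ \emph{north}. The third coordinate $y$ is the \emph{height}. A direction other than due south is written $(\sin\alpha,-\cos\alpha)$, with \emph{angle} $\alpha\in(0,2\pi)$. It is eastward for $\alpha<\pi$, due north for $\alpha=\pi$, and westward for $\alpha>\pi$.

\begin{definition}
A \textbf{\em diagram} over an open subset $O$ of the plane is an oriented 1-submanifold of $O\times\R$ whose projection to $O$ is a proper immersion that never heads due south. This projection is its \textbf{\em front}. The \textbf{\em column} of a diagram over a point of $O$ is the sequence
\[
((y_1,\alpha_1),\dots,(y_k,\alpha_k)),\qquad y_1<\dots<y_k,
\]
of the heights and angles of the branches over that point. The point is then a \textbf{\em $k$-fold point}, and a \textbf{\em multiple point} if $k\geq2$.

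A \textbf{\em rule} $G$ is an open set of such sequences which contains the empty sequence, is closed under passing to subsequences, and is stable under the action on angles of the linear maps $(x,z)\mapsto(ax,bx+cz)$ with $a,c>0$. A \textbf{\em $G$-diagram} is a diagram all of whose columns lie in $G$.
\end{definition}

A family of diagrams over an open set $\mathcal{O}\subseteq U\times\R^2$ is a fibrewise oriented submanifold of $\mathcal{O}\times\R$, proper over $\mathcal{O}$ and submersive over $U$, whose fibres are diagrams. The columns near a given point are small perturbations of subsequences of the column over that point. Hence the points whose column lies in a given rule form an open set, also in families. Unions and finite intersections of rules are rules.

\begin{example}\label{ex:rules}
\leavevmode
\begin{enumerate}
\item \textbf{Braids.} The rule $\sP$ requires $\alpha_i<\pi$ for all $i$.
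\item \textbf{Transverse fronts.} The rule $\sT$ requires
\begin{equation}\label{eq:T}
\alpha_i<\alpha_j+\pi\qquad\text{whenever } i<j .
\end{equation}
An isotopy of the plane preserves \eqref{eq:T} as long as no branch comes to head due south. Indeed, the angles then vary continuously, and $\alpha_i-\alpha_j=\pm\pi$ holds exactly when the two branches are antiparallel, which is an invariant condition. In particular $\sT$ is a rule. It contains $\sP$.
\item \textbf{Truncations.} For a rule $G$, the rule $G_k$ consists of the columns in $G$ of length at most $k$. The rule $G^+$ consists of those whose heights are all positive.
\item \textbf{A lower layer.} The rule $e\odot G$ consists of the columns in $G^+$, together with these columns preceded by one entry $(y,\alpha)$ with $y<0$ and $\alpha<\pi$. Note that $e\odot\sP\subseteq\sP$ and $e\odot\sT\subseteq\sT$.
\end{enumerate}
\end{example}

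\begin{definition}
A \textbf{\em letter} of $G$ is a connected component of the set of one-entry columns $(y,\alpha)\in G$ with $\alpha\neq\pi$. It is the product of an open interval with $(0,\pi)$ or with $(\pi,2\pi)$.

For words $w$ and $w'$ in these letters, $G(w,w')$ is the space of $G$-diagrams over the square $[0,1]^2$ which are empty near its north and south sides and \textbf{\em standard} near its west and east sides. The latter means that they consist there of segments parallel to the $x$-axis, at fixed heights and fixed distinct values of $z$, which spell $w$ and $w'$ respectively from south to north.
\end{definition}

The rule $\sP$ has one letter $E$. The rule $\sT$ has the eastward letter $E$ and the westward letter $F$. The positions of the standard segments can be chosen freely, and by Proposition~\ref{prop:segal} below the choice does not affect the homotopy type.

We call a diagram \textbf{\em tame} if the tangencies of its front with north--south lines, and between any two of its branches, have finite order. This is an open condition. Over a compact set, a tame front has finitely many multiple points and finitely many points where it heads due north, and it meets each north--south line in a finite set.

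\begin{lemma}\label{lem:tame}
The inclusion of the tame diagrams in $G(w,w')$ is an equivalence.
\end{lemma}

\begin{proof}
Consider a family over a manifold of dimension $m$. The points of its members form a manifold of dimension $m+1$, and the pairs of distinct points of one member form a manifold of dimension $m+2$. A tangency of order $r$, of either kind, is a condition of codimension at least $r$ on jets. By multijet transversality \cite[Chapter~II, \S4]{GG}, an arbitrarily small perturbation removes all tangencies of order greater than $m+2$. It can be taken relative to the sides of the square and to any closed set of parameters near which the family is already tame. Small perturbations of $G$-diagrams are $G$-diagrams.
\end{proof}

\begin{lemma}\label{lem:heights}
Consider an open condition on the columns in a rule $G$ which passes to subsequences. Suppose that, for each sequence of angles occurring in $G$, the increasing sequences of heights that satisfy it form a nonempty convex set. Then any family of $G$-diagrams can be made to satisfy the condition by a deformation that changes neither the fronts nor the order of the branches in any column. The deformation can be taken relative to any closed subset of $U\times[0,1]^2$ near which the condition already holds.
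\end{lemma}

\begin{proof}
Near a point of $U\times[0,1]^2$, give each branch a constant height so that the condition holds at that point. It then holds nearby, with the original order of the branches. Near the given closed set use the original heights. Combine these choices by a partition of unity on $U\times[0,1]^2$. All branches of a column receive the same weights, so the condition holds by convexity. Finally, interpolate linearly between the old and the new heights.
\end{proof}

\begin{proposition}\label{prop:transverse}
Place the standard segments for $E$ at height $-1$ and those for $F$ at height $1$. Then the space of transverse tangles over $[0,1]^2$ with standard ends $w$ and $w'$ is contained in $\sT(w,w')$, and the inclusion is an equivalence. For empty words this space is equivalent to the space of all transverse links in $\R^3$.
\end{proposition}

\begin{proof}
The form $dz-y\,dx$ vanishes on $\partial_y$ and is negative on vectors that project to due south. So a transverse tangle is a diagram.

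Write $y=-\cot\theta$, where $\theta\in(0,\pi)$ increases with $y$. On a branch of angle $\alpha$ the form is a positive multiple of $\sin(\alpha-\theta)$. So a column is transverse precisely when
\[
l_i:=\max(0,\alpha_i-\pi)<\theta_i<\min(\pi,\alpha_i)=:u_i\qquad\text{for all } i .
\]
An increasing solution exists if and only if $l_i<u_j$ for all $i\leq j$; in that case one can take $\theta_j=\max_{i\leq j}l_i+j\delta$ with $\delta>0$ small. These inequalities are equivalent to \eqref{eq:T}. Transversality is convex in the heights, so Lemma~\ref{lem:heights} applies.

For the last statement, the contactomorphisms $(x,y,z)\mapsto(\lambda x+a,\,y,\,\lambda z+b)$ with $\lambda>0$ shrink any family of links into the region over the open square.
\end{proof}

\subsection{Grids and gluing}\label{sec:grids}

\begin{definition}
Let $G$ be a rule. A family of \textbf{\em $(p,q)$-grids} over $U$ consists of continuous functions $a_0\leq\dots\leq a_p$ and $b_0\geq\dots\geq b_q$ on $U$, called \textbf{\em cuts}, and a germ of a family of tame $G$-diagrams along the family of rectangles $[a_0,a_p]\times[b_q,b_0]$. We require that
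\begin{enumerate}[label=(\arabic*)]
\item the front misses the segments $[a_0,a_p]\times\{b_j\}$;
\item on the segments $\{a_i\}\times[b_q,b_0]$ the front has no multiple points and does not head due north.
\end{enumerate}
Omitting and repeating cuts makes these into a bisimplicial sheaf $N(G)$.
\end{definition}

\begin{proposition}\label{prop:segal}
The bisimplicial space $|N(G)|$ is a 2-fold Segal space. Its space of objects is contractible, its space of 1-cells is the set of words in the letters of $G$, and its space of 2-cells from $w$ to $w'$ is $G(w,w')$. The two compositions are given by juxtaposing diagrams.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:grids}.
\end{proof}

Let $L$ be the left adjoint of the inclusion of $\Cat_2$ into bisimplicial spaces. On a 2-fold Segal space it is the completion, which is essentially surjective on objects and 1-cells and does not change the space of 2-cells between two given 1-cells.

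\begin{definition}
We put $\gen{G}=L|N(G)|$. The \textbf{\em $\infty$-category of transverse tangles} is the monoidal $\infty$-category $\cT$ with $\B\cT=\gen{\sT}$.
\end{definition}

By Proposition~\ref{prop:transverse}, the hom-spaces of $\cT$ are the spaces of transverse tangles. The space $\sP(E^n,E^n)$ is the loop space of the space of $n$-element subsets of a plane, so it is equivalent to the discrete braid group on $n$ strands. Thus $\gen{\sP}=\B\Br$. Likewise $\gen{\sP_1}=\B\N$.

We write $\sigma$ for the crossing in which the strand running from south-west to north-east is the higher one. We regard it as a square $EE\Rightarrow EE$, so that its horizontal sides are the two ends of the higher strand.

\begin{proposition}\label{prop:local}
Let $\Phi$ be a property of pairs $(Q,D)$, where $Q$ is a closed, possibly degenerate, rectangle with sides parallel to the axes and $D$ is a germ of a tame $G$-diagram along $Q$. Suppose that $\Phi$ is open in families of such pairs, that it passes to subrectangles, and that it holds whenever $Q$ is a point or misses the front. Let $N^\Phi\subseteq N(G)$ consist of the grids whose whole rectangle satisfies $\Phi$. Then $L|N^\Phi|\to\gen{G}$ is an equivalence.
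\end{proposition}

\begin{proof}
See Appendix~\ref{app:grids}.
\end{proof}

\begin{corollary}\label{cor:glue}
For rules $G$ and $H$, the natural functors
\[
\gen{G}\sqcup_{\gen{G\cap H}}\gen{H}\longrightarrow\gen{G\cup H}\qquad\text{and}\qquad \operatorname{colim}_k\gen{G_k}\longrightarrow\gen{G}
\]
are equivalences.
\end{corollary}

\begin{proof}
For the rule $G\cup H$, let $\Phi$ say that $D$ is a germ of a $G$-diagram or a germ of an $H$-diagram. Then $N^\Phi$ is the union of the subsheaves $N(G)$ and $N(H)$. It is therefore their homotopy pushout over $N(G\cap H)$. Also $N(G)$ is the increasing union of the sheaves $N(G_k)$. Both $|-|$ and $L$ preserve homotopy colimits; for $|-|$, see Appendix~\ref{app:grids}.
\end{proof}

\subsection{Layers and multiple points}

We begin with fronts that have no multiple points.

\begin{proposition}\label{prop:planar}
The functor $\gen{\sP_1}\to\gen{\sT_1}$ is a lax localisation at the 1-cell $E$.
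\end{proposition}

\begin{proof}
See Appendix~\ref{app:planar}.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $G$ be $\sP_k$ or $\sT_k$. There are equivalences $\gen{G^+}\simeq\gen{G}$ and $\gen{e\odot G}\simeq\B\N\times\gen{G}$, compatible with the inclusions between these rules. For $k\geq1$, the interchange square between $E$ (horizontal) and the generator of $\N$ is a single crossing of the form $\sigma$.
\end{lemma}

\begin{proof}
The first equivalence is the inclusion, by Lemma~\ref{lem:heights} for the condition that all heights are positive.

An $(e\odot G)$-diagram is a pair formed by a $\sP_1$-diagram at negative heights and a $G$-diagram at positive heights, with no condition relating the two. So forgetting either part gives a functor $\gen{e\odot G}\to\B\N\times\gen{G^+}$ that is an equivalence on spaces of 2-cells. It is also surjective on 1-cells, and hence an equivalence. A single crossing between the two parts is sent to the identity in both factors, so it is the interchange square.
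\end{proof}

The next proposition is the geometric step of the argument, and the place where \eqref{eq:T} is used.

\begin{proposition}\label{prop:turn}
Let $G$ be $\sP$ or $\sT$, let $k\geq2$, and put $G'_k=G_{k-1}\cup(e\odot G_{k-1})$. Then $\gen{G'_k}\to\gen{G_k}$ is an equivalence.
\end{proposition}

\begin{proof}
The two rules have the same letters. A $G_k$-diagram is a $G'_k$-diagram precisely when, at each $k$-fold point, we have $\alpha_1<\pi$ and $y_1<0<y_2$. By Lemma~\ref{lem:heights}, the condition on heights can be arranged once the condition on $\alpha_1$ holds. This settles the case $G=\sP$.

Let $(D_u)_{u\in U}$ be a family in $\sT_k(w,w')$ that lies in $\sT'_k(w,w')$ near a closed set $A$. Call a $k$-fold point \emph{bad} if $\alpha_1\geq\pi$. After a perturbation away from $A$, as in Lemma~\ref{lem:tame}, every $D_u$ that has a bad point is tame. We will remove the bad points by an isotopy of the square.

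(1) \emph{A convex problem.} By a \emph{tangent} we mean a positively oriented unit tangent vector of the front of $D_u$. The front is compact and never heads due south. So we can choose a smooth function $M$ on $U$, large enough that $\zeta=z-Mx$ satisfies $d\zeta(t)>0$ for every tangent $t$ with $dx(t)\leq0$. Put $v=\partial_x+M\partial_z$, so that $dx(v)=1$ and $d\zeta(v)=0$.

Call a smooth function $g$, compactly supported in the open square, \emph{suitable for $u$} if $\xi=x+g$ satisfies
\begin{enumerate}[label=(\roman*)]
\item $d\xi(v)>0$ everywhere;
\item $d\xi(t)>0$ for every tangent $t$ with $d\zeta(t)\leq0$;
\item $d\xi(t_1)>0$ for the tangent $t_1$ of the lowest branch at every $k$-fold point.
\end{enumerate}
These conditions are convex in $g$. They are also open in $u$. For (iii), this is because no column is longer than $k$, so that $k$-fold points converge to $k$-fold points and lowest branches to lowest branches. The function $g=0$ satisfies (i) and (ii), and it is suitable when $D_u$ has no bad points.

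(2) \emph{The problem has a solution.} Fix $u$ and a bad point $p$, with tangents $t_1,\dots,t_k$. Then $dx(t_1)\leq0$, so $d\zeta(t_1)>0$. Put $\lambda_0=-dx(t_1)/d\zeta(t_1)\geq0$. The covector $dx+\lambda_0\,d\zeta$ vanishes on $t_1$ and is positive on the directions with angle in $(\alpha_1-\pi,\alpha_1)$. This is clear if $\lambda_0=0$, and otherwise it follows by evaluating on $\partial_z$.

Suppose that $d\zeta(t_j)\leq0$. Then $dx(t_j)>0$, so $j>1$, and \eqref{eq:T} gives
\[
\alpha_1-\pi<\alpha_j<\pi\leq\alpha_1 .
\]
Thus both $dx$ and $dx+\lambda_0\,d\zeta$ are positive on $t_j$. We can therefore choose $\lambda>\lambda_0$ such that $dx+\mu\,d\zeta$ is positive on all these $t_j$ for all $\mu\in[0,\lambda]$.

By compactness, there are $\delta>0$ and a neighbourhood $O$ of $p$ such that (i) and (ii) hold on $O$ whenever $dg$ stays within $\delta$ of the segment $[0,\lambda]\,d\zeta$. We may assume that $O$ lies in the open square and contains no other multiple point.

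Take $g=\beta(x)h(\zeta)$ with support in $O$. Here $\beta$ is a bump function with values in $[0,1]$ that equals $1$ near $x(p)$, and $h$ is a function with small support such that
\[
h'(\zeta(p))=\lambda,\qquad -\delta'\leq h'\leq\lambda,\qquad |h|\leq\delta' .
\]
Such an $h$ exists for every $\delta'>0$: it rises steeply over a very short interval and then descends slowly. Since $dg=\beta h'\,d\zeta+\beta'h\,dx$, conditions (i) and (ii) hold for small $\delta'$. Condition (iii) holds at $p$ because $\lambda>\lambda_0$. The sum of these functions over the finitely many bad points, taken with disjoint supports, is suitable for $u$.

(3) \emph{The isotopy.} A partition of unity on $U$ now gives a smooth family of suitable functions $g_u$, with $g_u=0$ near $A$. For $s\in[0,1]$ put
\[
\varphi_{u,s}(p)=p+s\,g_u(p)\,v .
\]
Then $\zeta\circ\varphi_{u,s}=\zeta$ and $x\circ\varphi_{u,s}=x+sg_u$. By convexity, $sg_u$ satisfies (i) and (ii). By (i), $\varphi_{u,s}$ is a diffeomorphism, and it is supported in the open square. Apply it to $D_u$, keeping the heights fixed.

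A vector heading due south has $dx=0$ and $d\zeta<0$, so by (ii) no such tangent appears. Hence $\varphi_{u,s}(D_u)$ is a $\sT_k$-diagram for all $s$, by Example~\ref{ex:rules}. For $s=1$ it has no bad points, by (iii).
\end{proof}

\section{The universal property}

Let $\iota\colon\B\Br\to\B\cT$ be induced by the inclusion $\sP\subseteq\sT$.

\begin{theorem}\label{thm:main}
The functor $\iota$ is a lax localisation at the 1-cell $E$ and the square $\sigma$. In detail, the following hold for every $(\infty,2)$-category $\cK$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item A functor $\B\Br\to\cK$ extends along $\iota$ if and only if it sends $E$ to a left adjoint and $\sigma$ to a Beck--Chevalley square.
\item For $H,H'\colon\B\cT\to\cK$, a natural transformation $H\iota\Rightarrow H'\iota$ extends along $\iota$ if and only if its naturality square at $E$, with $HE$ and $H'E$ horizontal, is Beck--Chevalley.
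\item Every modification between the restrictions of two natural transformations $H\Rightarrow H'$ extends along $\iota$.
\end{enumerate}
In each case the space of extensions is contractible when it is nonempty.
\end{theorem}

\begin{proof}
Put $\Sigma_0=\varnothing$, $\Sigma_1=\{E\}$ and $\Sigma_k=\{E,\sigma\}$ for $k\geq2$. We show by induction that $\iota_k\colon\gen{\sP_k}\to\gen{\sT_k}$ is a lax localisation at $\Sigma_k$. For $k=0$ both sides are terminal, and the case $k=1$ is Proposition~\ref{prop:planar}.

Let $k\geq2$, and let $G$ stand for either $\sP$ or $\sT$. Put $W_G=G_{k-1}\cap(e\odot G_{k-1})$. Since $e\odot G\subseteq G$, this rule consists of the columns in $e\odot G_{k-1}$ of length at most $k-1$. Therefore
\[
W_G=G_{k-1}^+\cup(e\odot G_{k-2})\qquad\text{and}\qquad G_{k-1}^+\cap(e\odot G_{k-2})=G_{k-2}^+ .
\]
Corollary~\ref{cor:glue} and Proposition~\ref{prop:turn} give equivalences
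\begin{align}
\gen{W_G}&\simeq\gen{G_{k-1}^+}\sqcup_{\gen{G_{k-2}^+}}\gen{e\odot G_{k-2}},\label{eq:wedge}\\
\gen{G_k}&\simeq\gen{G_{k-1}}\sqcup_{\gen{W_G}}\gen{e\odot G_{k-1}}.\label{eq:step}
\end{align}
All the functors involved come from inclusions of rules, so these equivalences are compatible with the passage from $\sP$ to $\sT$.

For $j<k$, Lemma~\ref{lem:layer} identifies $\gen{\sP_j^+}\to\gen{\sT_j^+}$ with $\iota_j$, and $\gen{e\odot\sP_j}\to\gen{e\odot\sT_j}$ with $\B\N\times\iota_j$. By induction and Lemma~\ref{lem:rules}(1), the latter is a lax localisation at $\Sigma_j$ together with, when $j\geq1$, the interchange square between $E$ and the generator of $\N$. The interchange squares with the other elements of $\N$ are pastings of this one.

By \eqref{eq:wedge} and Lemma~\ref{lem:rules}(2), the functor $\gen{W_\sP}\to\gen{W_\sT}$ is a lax localisation. By \eqref{eq:step} and the same lemma, $\iota_k$ is a lax localisation at the images of $\Sigma_{k-1}$ and of the interchange square. The image of that square is $\sigma$, by Lemma~\ref{lem:layer}. So $\iota_k$ is a lax localisation at $\Sigma_k$, which completes the induction.

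Corollary~\ref{cor:glue} and Lemma~\ref{lem:rules}(3) now show that $\iota$ is a lax localisation at $\{E,\sigma\}$. This is (a). Parts (b) and (c) follow from Lemma~\ref{lem:rules}(1), with $\cZ$ the free 1-cell and the free 2-cell respectively.
\end{proof}

Taking $\cK=\B\cC$ and passing to pointed functors gives the monoidal statement in the introduction.

We turn to arbitrary central elements. The category $\Br$ is the free $\mathbb{E}_2$-algebra in spaces on one point. So $\B\Br$ is a monoid in $\Cat_2$, and we take its multiplication $m$ to place the second factor above the first. An action of this monoid on $\cX$, on either side, is a map of $\mathbb{E}_2$-algebras from $\Br$ to the endomorphisms of $\id_\cX$. It is therefore the same thing as a central element $c\colon\id_\cX\Rightarrow\id_\cX$. We write $\cX[c_*]$ for the lax localisation at the components $c_a$ and the naturality squares of $c$.

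\begin{theorem}\label{thm:central}
The functor $\iota$ is a map of left $\B\Br$-modules, for a module structure on $\B\cT$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Let $\cK$ have a central element $c$. Evaluation at the base object identifies the space of module functors $\B\cT\to\cK$ with the space of objects $a$ of $\cK$ for which $c_a$ has a right adjoint. In particular, $\cT$ is the free monoidal $\infty$-category on a central object with a right dual.
\item Let $\cX$ have a central element $c$. Then $\cX[c_*]\simeq\cX\otimes_{\B\Br}\B\cT$, and for all objects $a$ and $b$ of $\cX$ we have
\[
\cX[c_*](a,b)\simeq\cX(a,b)\otimes_{\Br}\cT .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Form the pushout of left $\B\Br$-modules
\[
\mathcal{M}=\B\Br\sqcup_{\B\Br\times[1]}(\B\Br\times\Adj),
\]
where $\B\Br\times[1]\to\B\Br$ is the module map that extends $E\colon[1]\to\B\Br$. Since $\Cat_2$ is cartesian closed, this is also a pushout in $\Cat_2$. By (A1) and Lemma~\ref{lem:rules}, the functor $\B\Br\to\mathcal{M}$ is a lax localisation at $E$ and at the crossings of one strand over $n$ lower strands. These crossings are pastings of $\sigma$. So Theorem~\ref{thm:main} gives $\mathcal{M}\simeq\B\cT$ under $\B\Br$.

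(a) The three modules in the pushout are free. So a module functor $\mathcal{M}\to\cK$ is an object $a$ together with an extension of $c_a\colon[1]\to\cK$ to $\Adj$. Now apply (A1). For the last sentence, take $\cK=\B\cC$ and pass to the fibre over the base object.

(b) The functor $\cX\otimes_{\B\Br}-$ preserves pushouts. Hence $\cX\otimes_{\B\Br}\mathcal{M}\simeq\cX\sqcup_{\cX\times[1]}(\cX\times\Adj)$, where $\cX\times[1]\to\cX$ is $c$. By Lemma~\ref{lem:rules} this is $\cX[c_*]$.

The tensor product is the realisation of the bar construction $\cX\times(\B\Br)^{\bullet}\times\B\cT$. The base objects give a map to it from the constant simplicial space on the space $S$ of objects of $\cX$, and this map is essentially surjective in each degree. So the bar construction is a simplicial object in $\Cat_\infty$-enriched categories with fixed space of objects $S$. There sifted colimits are computed on hom-categories, and completion preserves both these colimits and the hom-categories \cite[Sections~4 and~5]{GH}. Thus $\cX[c_*](a,b)$ is the realisation of $\cX(a,b)\times\Br^{\bullet}\times\cT$.
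\end{proof}

Since $\sigma_*$ is invertible, every object of $\cT$ is isomorphic to some $F^m\otimes E^n$. So every 1-cell of $\cX[c_*]$ is a fraction $(c_b^m)_*\circ f$, as in \cite{MS}. The contact geometry appears in the 2-cells.

For ordinary targets we obtain a transverse counterpart of the Reshetikhin--Turaev construction.

\begin{corollary}
Let $h\cT$ be the monoidal category of transverse tangles up to transverse isotopy, and let $\cC$ be an ordinary monoidal category. The groupoid of strong monoidal functors $h\cT\to\cC$ is equivalent to the groupoid of invertible Yang--Baxter operators $R\colon V\otimes V\to V\otimes V$ such that $V$ has a right dual and the mate $R_*$ is invertible.
\end{corollary}

\begin{proof}
Monoidal functors $\cT\to\cC$ factor uniquely through $h\cT$, and $\Br$ is the free monoidal category on an invertible Yang--Baxter operator \cite{JS}. Now apply Theorem~\ref{thm:main}.
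\end{proof}

The next corollary may be compared with the theorem of Fuchs and Tabachnikov \cite{FT} that smoothly isotopic transverse knots become transversely isotopic after stabilisation.

\begin{corollary}\label{cor:framed}
The monoidal $\infty$-category obtained from $\cT$ by inverting the mate of $\sigma^{-1}$ is equivalent to the $\infty$-category of framed tangles in $\R^3$.
\end{corollary}

\begin{proof}
Let $\cY$ be the result of inverting this 2-cell in $\B\cT$. Its 1-cells are words in $E$ and $F$. By Theorem~\ref{thm:main}, the functor $\kappa\colon\B\Br\to\cY$ is a lax localisation at $\{E,\sigma,\sigma^{-1}\}$. All its cartesian powers are epimorphisms, by Lemma~\ref{lem:rules}(1).

We use the same lemma to extend $\kappa\circ m\colon\B\Br\times\B\Br\to\cY$. It extends over $\cY\times\B\Br$, because the interchange square with the lower strand horizontal is $\sigma^{-1}$. To extend it over $\cY\times\cY$, we must check the interchange squares between the higher $E$ and the lower $E$ and $F$. The first is $\sigma$. The second is the mate of $\sigma^{-1}$, by \cite[Lemma~4.4]{MS}. Its own mate is the dual $F\otimes F\to F\otimes F$ of $\sigma^{-1}$, which is invertible.

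Extensions along epimorphisms are unique when they exist. So the monoid structure of $\B\Br$ descends to $\cY$, and a monoid map out of $\B\Br$ descends to $\cY$ precisely when its underlying functor does. In a braided monoidal category, an object with a right dual has that object as a left dual too, and both of its self-crossings have invertible mates. Hence $\cY$ is the delooping of the free rigid $\mathbb{E}_2$-monoidal $\infty$-category on one object. By the main theorem of \cite{AF}, that is the $\infty$-category of framed tangles in $\R^3$.
\end{proof}

Finally, we restore the condition on the unit that is imposed in \cite{MS}.

\begin{corollary}\label{cor:lari}
The monoidal $\infty$-category obtained from $\cT$ by inverting $\eta$ is the $\infty$-groupoid $\Omega^2S^2$. This is also the classifying space of $\cT$.
\end{corollary}

\begin{proof}
If $\eta$ and $\sigma_*$ are invertible, then $F\otimes E\cong1\cong E\otimes F$, so $E$ is invertible. Conversely, if $E$ is invertible, then it has a right dual and both $\eta$ and $\sigma_*$ are invertible. So the first category is obtained from $\Br$ by inverting the object $E$. It is thus the group completion of $\Br$, which is $\Omega^2S^2$ by \cite{Segal}. Since this is an $\infty$-groupoid, it is also the result of inverting all the morphisms of $\cT$.
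\end{proof}

\begin{remark}
Although $\Br$ is an ordinary category, $\cT$ is not. Let $K$ be a very small transverse knot near the origin. Let $g$ range over the contactomorphisms $(x,y,z)\mapsto(x+a,\,y+b,\,z+bx+c)$ with $(a,b,c)\in S^2$. The links $K\cup gK$ form a 2-sphere in $\cT(1,1)$. If it bounded a ball, we could choose a point on each component continuously over the ball. The difference of these points would be a map from the ball to $\R^3\setminus\{0\}$ of degree one on the boundary, which is impossible.
\end{remark}

\appendix

\section{Appendix: On grids and gluing}\label{app:grids}

\begin{proof}[Proof of Proposition~\ref{prop:segal}]
We deform a family of $(p,q)$-grids in three steps. Each step can be taken to be constant near a closed set of parameters near which its conclusion already holds.

(1) Choose a representative of the germ. The conditions on a grid are open, so a small deformation makes the cuts smooth and the inequalities between them strict.

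(2) Choose smooth families of increasing diffeomorphisms $\varphi$ and $\psi$ of $\R$ with $\varphi(a_i)=i$ and $\psi(b_j)=-j$. Apply the linear isotopy from the identity to $\varphi\times\psi$. This preserves tame $G$-diagrams and moves the cuts to integers.

(3) Consider a thin strip around a unit segment of a north--south cut. In it the front consists of disjoint graphs $z=f_l(x)$, and the height of each lies in the interval belonging to its letter. Using a bump function of $x$, interpolate linearly from these functions and heights to the standard constant ones. The graphs remain disjoint and keep their letters, so we still have a tame $G$-diagram.

The grids obtained in this way are arrays of tame diagrams with standard ends. Together with Lemma~\ref{lem:tame}, this gives
\[
|N(G)_{p,q}|\simeq\coprod_{(w_{ij})}\ \prod_{i=1}^{p}\prod_{j=1}^{q}G(w_{i-1,j},w_{ij}),
\]
where the $w_{ij}$ are words, for $0\leq i\leq p$ and $1\leq j\leq q$. Under this equivalence, restriction to one cell of the grid is the projection to the corresponding factor. The Segal conditions and the other assertions follow.
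\end{proof}

A bisimplicial space is a \emph{double Segal space} if it satisfies the Segal condition in both directions. A map of bisimplicial spaces is a \textbf{\em Segal equivalence} if it induces an equivalence on spaces of maps into every double Segal space. The functor $L$ inverts such maps. Segal spaces are local with respect to inner horn inclusions \cite[Section~3]{JT}. So a map of bisimplicial sets is a Segal equivalence if it is inner anodyne for each fixed $p$, or for each fixed $q$.

\begin{lemma}\label{lem:anodyne}
Let $\Lambda$ be a linearly ordered set with a class of closed intervals, called small. Suppose that points are small, that subintervals of small intervals are small, and that every closed interval is a finite concatenation of small ones.

Let $\nu\colon P\to\Lambda$ be a monotone map from a poset, with nonempty directed fibres, such that $\nu(a)<\nu(a')$ implies $a<a'$. Let $K$ consist of the chains $a_0\leq\dots\leq a_p$ for which $[\nu(a_0),\nu(a_p)]$ is small. Then the inclusion of $K$ in the nerve of $P$ is a filtered colimit of inner anodyne maps.
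\end{lemma}

\begin{proof}
Every finite subset of $P$ lies in a finite subposet in which each nonempty fibre has a greatest element and consecutive values of $\nu$ bound small intervals. It suffices to treat such a subposet. So let $\Lambda=\{0,\dots,n\}$.

We add the missing intervals $[s,t]$ in order of increasing length. Each has $t\geq s+2$. The new simplices are the chains that start over $s$ and end over $t$. The greatest element $d$ over $s+1$ is comparable with every element. So the new nondegenerate chains come in pairs $\tau$ and $\tau\cup\{d\}$, with $d\notin\tau$. Attach these pairs in order of increasing dimension. At each step, $\tau$ is the only missing face of $\tau\cup\{d\}$, and $d$ is an inner vertex. Thus each step fills an inner horn.
\end{proof}

We use two facts about the $\infty$-topos of sheaves of spaces on smooth manifolds; see \cite{ADH}. The functor $|-|$ is left adjoint to the constant sheaf functor. The stalks at the origins of the spaces $\R^n$ are left exact left adjoints which jointly detect equivalences.

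\begin{proof}[Proof of Proposition~\ref{prop:local}]
We show that $|N^\Phi|\to|N(G)|$ is a Segal equivalence.

(1) \emph{Reduction to stalks.} A stalk functor and its right adjoint both preserve double Segal objects. So taking stalks commutes with the reflection onto such objects. If $N^\Phi\to N(G)$ is a Segal equivalence on every stalk, it therefore induces an equivalence on maps into every double Segal sheaf. Constant sheaves on double Segal spaces are of this kind, and the claim follows by adjunction.

Let $Y^\Phi\subseteq Y$ be the stalks at $0\in\R^n$. An element of $Y$ consists of germs of cuts, together with a germ of a family of diagrams along $\{0\}\times Q$, where $Q$ is the rectangle determined by the values of the cuts at $0$. By openness, both the conditions on a grid and the property $\Phi$ depend only on these values and on the diagram at the parameter $0$.

(2) \emph{Reduction to one diagram.} Order by restriction the pairs $\gamma=(Q,D)$, where $D$ is a germ of a family of tame $G$-diagrams along $\{0\}\times Q$. Let $Y_\gamma\subseteq Y$ consist of the grids whose underlying pair is a restriction of $\gamma$, and put $Y^\Phi_\gamma=Y^\Phi\cap Y_\gamma$. For each grid there is a least $\gamma$ such that $Y_\gamma$ contains it. So $Y$ and $Y^\Phi$ are the homotopy colimits of the $Y_\gamma$ and of the $Y^\Phi_\gamma$. We may therefore fix $\gamma$.

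Call a rectangle \emph{thin} if finitely many east--west segments that miss the front divide it into rectangles satisfying $\Phi$. This property passes to subrectangles. So the grids with thin rectangle form a bisimplicial set $Y'_\gamma$, and
\[
Y^\Phi_\gamma\subseteq Y'_\gamma\subseteq Y_\gamma .
\]
We apply Lemma~\ref{lem:anodyne} to each inclusion. In both cases $P$ is the poset of germs of continuous functions whose value at $0$ lies in $\Lambda$, and $\nu$ is evaluation at $0$. Its fibres are lattices.

(3) \emph{The first inclusion.} Fix the cuts $a_0\leq\dots\leq a_p$. Consider the numbers $b$ for which the segment $[a_0(0),a_p(0)]\times\{b\}$ lies in $Q$ and misses the front. Call two of them equivalent if, together with the $a_i$, they form a grid in $Y'_\gamma$. This is an equivalence relation whose classes are convex in the ordered set of these numbers.

With the $a_i$ fixed, $Y'_\gamma$ is the disjoint union of the nerves of the posets $P$ belonging to the classes $\Lambda$. Call an interval in a class small if its rectangle satisfies $\Phi$. By the definition of thinness, every interval is a concatenation of small ones. The subcomplexes $K$ make up $Y^\Phi_\gamma$. Hence the first inclusion is a Segal equivalence.

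(4) \emph{The second inclusion.} Fix the cuts $b_0\geq\dots\geq b_q$. Consider the numbers $a$ that form a $(0,q)$-grid in $Y_\gamma$ with them. Call two of these equivalent if they form a $(1,q)$-grid. With the $b_j$ fixed, $Y_\gamma$ is the disjoint union of the nerves belonging to the classes. Call an interval small if its rectangle is thin, so that the subcomplexes $K$ make up $Y'_\gamma$. It remains to check that points are small and that every interval $[a,a']$ in a class is a concatenation of small ones.

Let $x$ be any real number in $[a,a']$. Each point of the segment $\{x\}\times[b_q(0),b_0(0)]$ has a neighbourhood all of whose subrectangles satisfy $\Phi$. The segment meets the front in a finite set, by tameness. So we can divide it, at points off the front, into pieces that each lie in one such neighbourhood. The same division works on a narrow strip around the segment, so this strip is thin. In particular points are small.

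By tameness again, all but finitely many real numbers in $[a,a']$ belong to the class. A Lebesgue number for the cover by narrow strips now gives the required concatenation.
\end{proof}

\section{Appendix: Full proof of the planar case}\label{app:planar}

We recall the description of $\Adj$ from \cite{SS}. Its objects are $0$ and $1$. A 1-cell is a finite ordinal, which has a marked greatest element if its source is $1$ and a marked least element if its target is $1$. The 2-cells are the monotone maps that preserve the marked elements. Composition of 1-cells is ordinal sum, with the two adjacent marked elements identified when the middle object is $1$. The left adjoint is the one-element ordinal from $0$ to $1$.

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
A \emph{colouring} of a $\sT_1$-diagram is a locally constant function from the complement of its front to $\{0,1\}$, with value $1$ immediately to the right of the oriented front and $0$ immediately to the left. Let $N^c$ be the bisimplicial sheaf of coloured grids.

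(1) \emph{Forgetting the colours.} Let $\Phi$ be the property of admitting a colouring. It satisfies the hypotheses of Proposition~\ref{prop:local}, because near any point the front is empty or a single arc. A germ along a rectangle has at most one colouring if the front meets the rectangle, and exactly two otherwise. In a family of grids, each of these two cases occurs on an open set of parameters. Therefore
\[
N^\Phi=N^c\sqcup_{N(\sT_0)\times\{0,1\}}N(\sT_0),
\]
and this is a homotopy pushout. Since $\gen{\sT_0}$ is terminal, we obtain $\gen{\sT_1}\simeq L|N^c|\sqcup_{\{0,1\}}\ast$.

We also have $\gen{\sP_1}=\B\N=[1]\sqcup_{\{0,1\}}\ast$. By (A1) and Lemma~\ref{lem:rules}(2), it is enough to identify $L|N^c|$ with $\Adj$ in such a way that $E$ is the left adjoint.

(2) \emph{The 1-cells.} The proof of Proposition~\ref{prop:segal} shows that $|N^c|$ is a 2-fold Segal space. Its objects are the two colours, and its 1-cells are the coloured words, with source in the north and target in the south. Send a coloured word to the set of its intervals of colour $1$, ordered from south to north. This is a bijection onto the 1-cells of $\Adj$, and it sends $E$ to the left adjoint.

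(3) \emph{The 2-cells.} In $N^c_{1,1}$ we may assume that the rectangle is the unit square. We may also ignore the heights, which are an unconstrained convex choice, and tameness, by the proof of Lemma~\ref{lem:tame}. Let $\Omega$ be the closure of the region of colour $1$ in the square. Let $\Omega_0,\Omega_1\subseteq[0,1]$ be its intersections with the west and east sides.

Consider the vector fields $\partial_x+h\,\partial_z$ that point strictly into $\Omega$ along the front, with $h=0$ near the north and south sides. They exist locally. Where the front heads due north, $\Omega$ lies to the east and any $h$ will do. Elsewhere on the front, any sufficiently large $h$ of the correct sign will do. So these fields form a nonempty convex set, and choosing one does not change the homotopy type.

The flow of such a field from the west side gives a diffeomorphism $(x,z)\mapsto(x,\psi_x(z))$ that carries $\partial_x$ to the field. This identifies the space of pairs of a diagram and a field with a product. One factor is the convex space of all $h$. The other is the space of diagrams for which $\partial_x$ points into $\Omega$. We may therefore restrict to the latter diagrams.

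For such a diagram, $\Omega_0$ lies in the interior of $\Omega_1$ relative to $[0,1]$. The front is the graph $x=f(z)$ of a function on the closure of $\Omega_1\setminus\Omega_0$. This function is $0$ on $\partial\Omega_0$ and $1$ on $\partial\Omega_1$, with nonzero derivative at these points, and it has values in $(0,1)$ elsewhere. For given $\Omega_0$ and $\Omega_1$, the germs of such functions form a nonempty convex set.

It remains to consider the pairs $(\Omega_0,\Omega_1)$. The colours of the north and south sides and the monotone map $\pi_0\Omega_0\to\pi_0\Omega_1$ determine the order of all their boundary points. So the pairs with these data form an open simplex. The maps that occur are exactly those that preserve the marked elements.

Thus $|N^c_{1,1}|$ is equivalent to the set of 2-cells of $\Adj$. The 2-cell belonging to an arbitrary coloured diagram is the composite $\pi_0\Omega_0\to\pi_0\Omega\cong\pi_0\Omega_1$, and this description is compatible with juxtaposition in both directions. Hence $L|N^c|\simeq\Adj$, as required.
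\end{proof}

\begin{thebibliography}{99}

\bibitem{Abellan} F.~Abell\'an. Free bifibrations of $(\infty,2)$-categories, 2-simplicial objects and the walking adjunction. arXiv:2609.17282, 2026.

\bibitem{ADH} A.~Amabel, A.~Debray and P.~J. Haine. Differential cohomology: categories, characteristic classes, and connections. arXiv:2109.12250, 2021.

\bibitem{AF} D.~Ayala and J.~Francis. The tangle hypothesis: dimension 1. arXiv:2410.23965, 2024.

\bibitem{BD} J.~C. Baez and J.~Dolan. Higher-dimensional algebra and topological quantum field theory. \emph{J. Math. Phys.} 36, 1995.

\bibitem{Bennequin} D.~Bennequin. Entrelacements et \'equations de Pfaff. \emph{Ast\'erisque} 107--108, 1983.

\bibitem{BM} J.~S. Birman and W.~W. Menasco. Stabilization in the braid groups II: transversal simplicity of knots. \emph{Geom. Topol.} 10, 2006.

\bibitem{Chu} X.~Chu. Two-dimensional localizations. arXiv:2612.24856, 2026.

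\bibitem{CLL} B.~Cnossen, T.~Lenz and S.~Linskens. Universality of span 2-categories and the construction of 6-functor formalisms. arXiv:2505.19192, 2025.

\bibitem{DPP} R.~Dawson, R.~Par\'e and D.~Pronk. Adjoining adjoints. \emph{Adv. Math.} 178, 2003.

\bibitem{ElH} E.~Elmanto and R.~Haugseng. On distributivity in higher algebra I: the universal property of bispans. \emph{Compos. Math.} 159, 2023.

\bibitem{Etnyre} J.~B. Etnyre. Legendrian and transversal knots. In \emph{Handbook of Knot Theory}. Elsevier, 2005.

\bibitem{EtH} J.~B. Etnyre and K.~Honda. Cabling and transverse simplicity. \emph{Ann. of Math.} 162, 2005.

\bibitem{FY} P.~J. Freyd and D.~N. Yetter. Braided compact closed categories with applications to low dimensional topology. \emph{Adv. Math.} 77, 1989.

\bibitem{FT} D.~Fuchs and S.~Tabachnikov. Invariants of Legendrian and transverse knots in the standard contact space. \emph{Topology} 36, 1997.

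\bibitem{GZ} P.~Gabriel and M.~Zisman. \emph{Calculus of Fractions and Homotopy Theory}. Springer, 1967.

\bibitem{GH} D.~Gepner and R.~Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. \emph{Adv. Math.} 279, 2015.

\bibitem{GG} M.~Golubitsky and V.~Guillemin. \emph{Stable Mappings and Their Singularities}. Springer, 1973.

\bibitem{GP} D.~Grady and D.~Pavlov. Extended field theories are local and have classifying spaces. arXiv:2011.01208, 2020.

\bibitem{Haugseng} R.~Haugseng. On lax transformations, adjunctions, and monads in $(\infty,2)$-categories. \emph{High. Struct.} 5, 2021.

\bibitem{Hermida} C.~Hermida. Representable multicategories. \emph{Adv. Math.} 151, 2000.

\bibitem{JS} A.~Joyal and R.~Street. Braided tensor categories. \emph{Adv. Math.} 102, 1993.

\bibitem{JT} A.~Joyal and M.~Tierney. Quasi-categories vs Segal spaces. \emph{Contemp. Math.} 431, 2007.

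\bibitem{Lurie} J.~Lurie. On the classification of topological field theories. In \emph{Current Developments in Mathematics 2008}. International Press, 2009.

\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{MW} I.~Madsen and M.~Weiss. The stable moduli space of Riemann surfaces: Mumford's conjecture. \emph{Ann. of Math.} 165, 2007.

\bibitem{MS} G.~Manuell and L.~Sousa. Bicategories of lax fractions. arXiv:2507.12044, 2025.

\bibitem{Pronk} D.~A. Pronk. Etendues and stacks as bicategories of fractions. \emph{Compositio Math.} 102, 1996.

\bibitem{RT} N.~Yu. Reshetikhin and V.~G. Turaev. Ribbon graphs and their invariants derived from quantum groups. \emph{Comm. Math. Phys.} 127, 1990.

\bibitem{RV} E.~Riehl and D.~Verity. Homotopy coherent adjunctions and the formal theory of monads. \emph{Adv. Math.} 286, 2016.

\bibitem{RR} L.~Riva and M.~Rovelli. Zigzags and free adjunctions. arXiv:2510.05371, 2025.

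\bibitem{SS} S.~Schanuel and R.~Street. The free adjunction. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 27, 1986.

\bibitem{Segal} G.~Segal. Configuration-spaces and iterated loop-spaces. \emph{Invent. Math.} 21, 1973.

\bibitem{Shum} M.~C. Shum. Tortile tensor categories. \emph{J. Pure Appl. Algebra} 93, 1994.

\bibitem{Sousa} L.~Sousa. A calculus of lax fractions. \emph{J. Pure Appl. Algebra} 221, 2017.

\end{thebibliography}

\end{document}
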